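\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{youngtab}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{open}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\std}{std}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\gl}{\mathfrak{gl}}
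\newcommand{\fsl}{\mathfrak{sl}}

\title{Higher Specht bases for Garsia--Haiman modules beyond hook shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a higher Specht basis for the Garsia--Haiman module $\DR_\mu$ whenever $\mu$ has two columns or two rows. Such a basis was previously known for hook shapes, by work of Gillespie.

For an arbitrary partition $\mu$, we also construct higher Specht bases for the components of $\DR_\mu$ of lowest and highest degree in either set of variables. In the lowest degree this proves the conjecture of Chou and Hanada for all Garsia--Procesi modules. The main tool is an operation on ideals of the coinvariant ring that lifts the catabolism of tableaux.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_n$ act on $\CC[\xx,\yy]=\CC[x_1,\ldots,x_n,y_1,\ldots,y_n]$ by permuting both sets of variables at once. To each partition $\mu$ of $n$, Garsia and Haiman \cite{GH} attached a doubly graded quotient $\DR_\mu$ of this ring. Haiman \cite{Haiman} proved that it has dimension $n!$, and that the graded multiplicities of the irreducible modules $V_\lambda$ in it are the $q,t$-Kostka polynomials. His proof is geometric and does not exhibit the irreducible submodules.

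For a filling $T$ of a Young diagram with $1,\ldots,n$, with row group $R(T)$ and column group $C(T)$, let
$$\varepsilon_T=\sum_{\tau\in C(T)}\sum_{\sigma\in R(T)}\sgn(\tau)\,\tau\sigma .$$
A \textbf{higher Specht basis} of an $S_n$-module is a basis divided into blocks, each indexed by the standard tableaux $T$ of one shape, such that $S_n$ acts on each block by the same matrices as on the classical Specht polynomials. Ariki, Terasoma, and Yamada \cite{ATY} found such a basis for the coinvariant ring $R_n=\CC[\xx]/(e_1,\ldots,e_n)$. It consists of the polynomials $\varepsilon_T(\xx_T^S)$, where $S$ and $T$ are standard tableaux of the same shape, and the monomial $\xx_T^S$ takes its subscripts from $T$ and its exponents from the cocharge labels of $S$.

\begin{open}\label{prob:main}
Find an explicit higher Specht basis for $\DR_\mu$.
\end{open}

Gillespie \cite{Gillespie} solved this problem for hook shapes. For two columns, Assaf and Garsia \cite{AG} found a basis that is not adapted to the irreducible decomposition. For the same modules, Zabrocki \cite{Zabrocki} and Lapointe and Morse \cite{LM} gave tableau formulas for the multiplicities, and Khoroshkin and Makedonskyi \cite{KM} recently gave generators and relations. Our main result solves Problem \ref{prob:main} for these shapes. We write $\xx_K$ for the set of variables $x_i$ with $i\in K$, and $x_K$, $y_K$ for the products of the $x_i$ or $y_i$ with $i\in K$.

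\begin{thm}\label{thm:main}
Let $\mu$ have two columns, of heights $a\ge b$. Let $\cS_{k,l}$ be the set of standard tableaux of Definition \ref{def:type}. For $S\in\cS_{k,l}$, let $\mathbf{xy}_T^S$ be the modified cocharge monomial given there, whose $y$-part is $y_K$ for a set $K$ of size $k$. Then the polynomials
$$F_T^{S,\pi}=\varepsilon_T\big(e_\pi(\xx_K)\cdot \mathbf{xy}_T^S\big)$$
form a higher Specht basis for $\DR_\mu$. Here $k+l=b$, $S\in\cS_{k,l}$, $T$ is a standard tableau of the same shape as $S$, and $\pi$ is a partition with at most $l$ parts, each at most $k$. Exchanging $\xx$ and $\yy$ gives a higher Specht basis for the two-row shape $(a,b)$.
\end{thm}

For general $\mu$, the part of $\DR_\mu$ of degree $0$ in $\yy$ is the \textit{Garsia--Procesi module} $R_\mu$ \cite{GP}. Gillespie and Rhoades \cite{GR} found a higher Specht basis of $R_\mu$ when $\mu$ has two rows. Chou and Hanada \cite{CH} conjectured one for all $\mu$, and Chou, Gillespie, and Hanada \cite{CGH} proved the conjecture for hooks and for shapes with at most three rows. At the other extreme, Chou \cite{Chou} found monomial bases for the part of top degree in $\yy$. We obtain higher Specht bases at both extremes, with no restriction on $\mu$.

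\begin{thm}\label{thm:all}
Let $\mu$ be any partition of $n$. Below, $S$ and $T$ are standard tableaux of size $n$ and the same shape.
\begin{enumerate}
\item The polynomials $\varepsilon_T(\xx_T^S)$ with $S$ $\mu$-catabolizable form a higher Specht basis for $R_\mu$. That is, the Chou--Hanada conjecture for $R_\mu$ holds.
\item The polynomials $\varepsilon_T(\mathbf{xy}_T^S)$ of Definition \ref{def:monomial}, with $S^t$ $\mu$-catabolizable, form a higher Specht basis for the part of $\DR_\mu$ of top degree in $\yy$.
\end{enumerate}
\end{thm}

Applying Theorem \ref{thm:all} to $\mu'$ handles the two extreme degrees in $\xx$. We do not solve Problem \ref{prob:main} for all $\mu$.

Both theorems reduce to finding the leading terms of certain ideals of $R_n$. We build these ideals by a recursion that mirrors catabolism, and we show that each step is compatible with the global basis of a level-one module for $\widehat{\fsl}_N$. The idea of reading catabolism from a canonical basis of $R_n$ is due to Blasiak \cite{BlasiakHecke}, who worked with the affine Hecke algebra. The Grassmannian behind the factors $e_\pi$ appears in \cite{KM}, and our monomials use the shuffles of descent words of Carlsson and Chou \cite{CC} and Hanada \cite{Hanada}.

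Section \ref{sec:background} contains background. Section \ref{sec:general} develops the general theory of leading terms. We prove Theorem \ref{thm:all} in Section \ref{sec:extreme} and Theorem \ref{thm:main} in Section \ref{sec:two}, and Section \ref{sec:future} collects some consequences and questions.

\section{Definitions and background}\label{sec:background}

\subsection{Tableaux and statistics}

We draw diagrams in French notation. We write $\Tab(\lambda)$ for the set of all bijective fillings of shape $\lambda$, $S^t$ for the transpose of a tableau $S$, and $P(w)$ for the RSK insertion tableau of a word $w$. The \textbf{reading word} of a tableau lists its rows from top to bottom. For a partition $\mu$, we write $\mu'$ for its conjugate and $\mu^-=(\mu_2,\mu_3,\ldots)$.

\begin{definition}
Let $w$ be a word with distinct entries. Its \textbf{cocharge labels} are assigned in increasing order of the entries, starting from $0$. The label goes up by one when the next entry lies to the left, and otherwise stays the same. The \textbf{charge labels} are defined in the same way, with right in place of left. The labels of a standard tableau are those of its reading word, and $\cc(S)$ is the sum of the cocharge labels of $S$.
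\end{definition}

The two labels of the $j$-th smallest entry add up to $j-1$. For $T\in\Tab(\sh(S))$, the monomial $\xx_T^S$ is the product over all boxes of $x_i^d$, where $i$ is the entry of $T$ and $d$ is the cocharge label of $S$ in that box.

A \textbf{descent word} is a word in the nonnegative integers such that, for each $d\ge1$ occurring in it, some $d$ lies to the left of some $d-1$. These are exactly the words of cocharge labels of permutations.

\subsection{Catabolism and splittings}

\begin{definition}
Suppose $1,\ldots,m$ lie in the bottom row of the standard tableau $S$. Write its reading word as $s\,12\cdots m\,r$, where $r$ is the rest of the bottom row. The \textbf{catabolism} $\cat_m(S)$ is $P(rs)$ with $m$ subtracted from every entry. If $1,\ldots,m$ are not all in the bottom row, then $\cat_m(S)$ is undefined.

We call $S$ \textbf{$\mu$-catabolizable} if $\cat_{\mu_1}(S)$ is defined and is $\mu^-$-catabolizable. The empty tableau is $\emptyset$-catabolizable.
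\end{definition}

This is equivalent to the condition $\mathrm{ctype}(S)\unrhd\mu$ used in \cite{CH,CGH}; see \cite{SW,BlasiakInsertion}.

\begin{definition}
A \textbf{$\mu$-splitting} of $S$ is an ordered set partition $(C_1,\ldots,C_{\mu_1})$ of its entries with $|C_j|=\mu'_j$ and the following property. For each $j$, the charge labels computed in the subword of the reading word on $C_j$ agree with those computed in the whole reading word.
\end{definition}

The next lemma is a form of a result of Hanada \cite{Hanada}. We prove it in our conventions.

\begin{lemma}\label{lem:split}
If $S^t$ is $\mu$-catabolizable, then $S$ has a $\mu$-splitting.
\end{lemma}

\begin{proof}
Reversing the reading word of $S$ gives a word $w$ with $P(w)=S^t$, and turns charge labels into cocharge labels. A subword of $w$ has the same cocharge labels on its own as it has in $w$ exactly when the latter form a descent word. So it suffices to show that, if $P(w)$ is $\mu$-catabolizable, then the label word of $w$ is a shuffle of descent words of lengths $\mu'_1,\mu'_2,\ldots$.

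This property is invariant under Knuth moves. Such a move keeps the label of each entry, and acts on the label word by $bca\leftrightarrow bac$ with $a<b\le c$, or by $cab\leftrightarrow acb$ with $a\le b<c$. It can spoil a subword only if it changes $ca$ to $ac$, where $c=a+1$ and both letters lie in that subword. In this case $b$ equals $c$ or $a$. If $b$ lies in the same subword, then the subword still has a $c$ to the left of an $a$. Otherwise we exchange the roles of $b$ and the letter equal to it, and both subwords are unchanged as words.

We may therefore take $w=s\,1\cdots m\,r$ to be a reading word, with $m=\mu_1$ and label word $\alpha\,0^m\gamma$. Then $rs$ has label word $\gamma\alpha^-$, where $\alpha^-$ is $\alpha$ with $1$ subtracted from each letter. By induction, this is a shuffle of descent words $\gamma_j\alpha_j^-$ of lengths $\mu'_j-1$. We claim that each $\alpha_j0\gamma_j$ is a descent word. A $1$ in $\alpha_j$ precedes the $0$. If $d\ge2$ occurs in $\alpha_j$, then the pair $d-1,d-2$ in $\gamma_j\alpha_j^-$ either lies in $\alpha_j^-$ or has its $d-1$ in $\gamma_j$, and both cases give a pair $d,d-1$. If $d\ge 1$ occurs only in $\gamma_j$, then the pair $d,d-1$ in $\gamma_j\alpha_j^-$ lies in $\gamma_j$.
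\end{proof}

\subsection{Coinvariants and Garsia--Haiman modules}\label{sec:GH}

Attach the monomial $x^ry^c$ to the box of $\mu$ in row $r$ and column $c$, counting both from $0$. List the boxes column by column from the bottom, as $(r_1,c_1),\ldots,(r_n,c_n)$, and let $\Delta_\mu=\det(x_i^{r_j}y_i^{c_j})$. The \textbf{Garsia--Haiman module} $\DR_\mu$ is the quotient of $\CC[\xx,\yy]$ by the polynomials that annihilate $\Delta_\mu$ as differential operators. Equivalently, it is the quotient by the radical of the form
$$\langle f,g\rangle_\mu=\text{the coefficient of }\prod_i x_i^{r_i}y_i^{c_i}\text{ in }\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma(fg).$$
For $\mu=(1^n)$ this gives a nondegenerate form on $R_n$. We denote it by $\langle f,g\rangle$, and write $A^\perp$ for orthogonal complements in $R_n$.

For an ordered set partition $C$ of $[n]$ with $|C_j|=\mu'_j$, put
$$y^C=\prod_j y_{C_j}^{\,j-1},\qquad x^C=\prod_j x_{C_j}^{\,\mu'_1+\cdots+\mu'_{j-1}}.$$
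For $g\in\CC[\xx]$ we have
\begin{equation}\label{eq:transfer}
\langle y^C,g\rangle_\mu=\langle x^C,g\rangle .
\end{equation}
Indeed, a monomial $g$ contributes to either side exactly when its exponents on each $C_j$ are a permutation of $0,\ldots,\mu'_j-1$, and the signs agree.

Let $W_\mu\subseteq R_n$ be the ideal generated by all the $x^C$, and let $J_\mu=W_\mu^\perp$. By \eqref{eq:transfer}, the part of $\DR_\mu$ of degree $0$ in $\yy$ is $R_\mu=R_n/J_\mu$. Likewise the map
\begin{equation}\label{eq:iota}
\iota: y^Cf(\xx)\mapsto x^Cf(\xx)
\end{equation}
is an isomorphism from the part of top degree in $\yy$ onto $W_\mu$.

The ideal $J_\mu$ is the annihilator of the products of Vandermonde determinants on the blocks $C_j$. So it is the kernel of the map
\begin{equation}\label{eq:columns}
R_n\to\bigoplus_C\bigotimes_j R(C_j),
\end{equation}
where $R(C_j)$ is the coinvariant ring in the variables $\xx_{C_j}$. By \cite{BG,GP}, it is Tanisaki's ideal. Since $e_r(\xx_{[n]\setminus U})=(-1)^rh_r(\xx_U)$ in $R_n$, this means that $J_\mu$ is generated by
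\begin{equation}\label{eq:tanisaki}
h_r(\xx_U),\qquad U\subseteq[n],\quad r>\mu'_1+\cdots+\mu'_{|U|}-|U|.
\end{equation}

\subsection{Young symmetrizers and Schur--Weyl duality}

Fix $N\ge n+2$ with $N\ge3$, and let $V=\CC^N$. For an $S_n$-module $M$, let $M^V=(V^{\otimes n}\otimes M)_{S_n}$. This functor is exact, matches submodules of $M$ with $\gl_N$-submodules of $M^V$, and sends $V_\lambda$ to the irreducible module of highest weight $\lambda$. A weight vector of $M^V$ is given by an element of $M$ together with a \textbf{letter} in $[N]$ for each index $1,\ldots,n$. The space of weight $(1^n)$ is $M$ itself.

Let $F_0,\ldots,F_{N-2}$ be the simple lowering operators of $\gl_N$, and put $\overline M=M^V/\sum_jF_jM^V$. Suppose elements $f_T\in M$, for $T\in\Tab(\lambda)$, satisfy $\sigma f_T=f_{\sigma T}$. Giving the letter $i$ to the entries in row $i$ of $T$ defines a vector $[f]\in M^V$ of weight $\lambda$, which does not depend on $T$.

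\begin{lemma}\label{lem:specht}
If the vectors $[f^S]$ attached to several such families $f^S$ form a basis of $\overline M$, then the elements $\varepsilon_Tf_T^S$ with $T$ standard form a higher Specht basis of $M$.
\end{lemma}

\begin{proof}
The space of weight $\lambda$ in $M^V$ is the coinvariant space $M_{R(T)}$. Its map to $\overline M$ and its map $\varepsilon_T$ onto $\varepsilon_TM$ have the same kernel, namely the contribution of all $V_\nu$ with $\nu\ne\lambda$. So for fixed $T$ of shape $\lambda$, the elements $\varepsilon_Tf_T^S$ form a basis of $\varepsilon_TM=\mathrm{Hom}_{S_n}(\CC[S_n]\varepsilon_T,M)$. The corresponding homomorphisms send $\sigma\varepsilon_T$ to $\varepsilon_{\sigma T}f^S_{\sigma T}$. The Specht polynomials arise in the same way, so the two actions agree.
\end{proof}

\section{General constructions in the coinvariant ring}\label{sec:general}

\subsection{Descent monomials and wedges}

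The space $\CC[\xx]^V$ is the degree $n$ part of a polynomial ring in variables $z_0,z_1,z_2,\ldots$. An index with letter $i$ and exponent $d$ contributes the factor $z_p$ with $p=Nd+N-i$, and we call $d$ the \textbf{level} of $z_p$.

The current algebra $\gl_N[x]$ acts by derivations. On the space of weight $(1^n)$, its diagonal matrices give multiplication by the $x_i$. Hence $S_n$-stable ideals correspond to $\gl_N[x]$-submodules. Multiplication by the $r$-th power sum is the derivation $P_r:z_p\mapsto z_{p+rN}$, and $R_n^V$ is the quotient by the images of the $P_r$ with $r\ge1$.

For $j\in\mathbb Z/N$, let $E_j$ be the derivation that sends $z_p$ to $z_{p+1}$ if $p\equiv j\pmod N$, and to $0$ otherwise. Then $E_0,\ldots,E_{N-2}$ are the simple raising operators of $\gl_N$. Together with $E_{N-1}$, they generate the positive part $\mathfrak n^+\oplus x\,\fsl_N[x]$ of $\widehat{\fsl}_N$, whose enveloping algebra we call $U^+$. If a weight vector $v\in R_n^V$ is killed by $F_0,\ldots,F_{N-2}$, then it generates the $\gl_N[x]$-module $U^+v$, by the PBW theorem. In particular, $R_n^V=U^+z_0^n$.

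\begin{definition}
For a word $u\in[N]^n$, let $d_j$ be the number of $i<j$ with $u_i<u_{i+1}$, and let $p_j=Nd_j+N-u_j$. The \textbf{descent monomial} of $u$ is $z_u=z_{p_1}\cdots z_{p_n}$. We order words by the lexicographic order on $(p_1,\ldots,p_n)$.
\end{definition}

The sequences $p$ that arise are those with $0\le p_1<N$ and $0\le p_{j+1}-p_j<N$. For a standard tableau $S$, let $u(S)$ be the word whose $j$-th letter is the row of $j$. The $d_j$ are then the cocharge labels of $S$, so $z_{u(S)}=[\xx^S]$.

Take symbols $\xi_q$ for $q\ge0$, where $\xi_{Nd+i-1}$ has letter $i$ and level $d$, and put $\xi_q=0$ for $q<0$. Define
$$\Theta(z_{p_1}\cdots z_{p_n})=\sum_{\sigma\in S_n}\xi_{N-1-p_{\sigma(1)}}\wedge\xi_{2N-1-p_{\sigma(2)}}\wedge\cdots\wedge\xi_{nN-1-p_{\sigma(n)}}.$$
This map commutes with $\gl_N$, which acts on letters. It also commutes with $E_j$, which sends $\xi_q$ to $\xi_{q-1}$ when $q\equiv-1-j\pmod N$. For $f$ of weight $(1^n)$,
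\begin{equation}\label{eq:coef}
\text{the coefficient of }\textstyle\bigwedge_i\xi_{Nc_i+i-1}\text{ in }\Theta(f)\text{ is }\pm\langle f,x_1^{c_1}\cdots x_n^{c_n}\rangle.
\end{equation}
So $\Theta$ induces an embedding of $R_n^V$.

For a word $u$, put $q_j=jN-1-p_j$ and $\xi_u=\xi_{q_1}\wedge\cdots\wedge\xi_{q_n}$. We order all wedges by their increasing sequences of subscripts, with lexicographically \emph{larger} sequences coming first. On the $\xi_u$, this is the order of the words $u$.

\begin{lemma}\label{lem:triangular}
$\Theta(z_u)$ is a positive multiple of $\xi_u$ plus later wedges. The $z_u$ form a basis of $R_n^V$.
\end{lemma}

\begin{proof}
Suppose $r<s$ and $p_{\sigma(r)}>p_{\sigma(s)}$. Exchanging these two values replaces two subscripts by two subscripts strictly between them, which makes the sorted sequence lexicographically larger. So the first wedge comes exactly from the $\sigma$ that fix the sequence $p$. The $z_u$ are therefore independent, and $\dim R_n^V=N^n$ because $R_n$ is the regular representation.
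\end{proof}

The \textbf{leading word} of a nonzero element of $R_n^V$ is the first $u$ such that $z_u$ occurs in it. Equivalently, $\xi_u$ is the first wedge in its image under $\Theta$. For a submodule $A\subseteq R_n$, let $L(A)$ be the set of leading words of elements of $A^V$.

\subsection{The global basis}

Adjoining all the symbols with negative subscripts embeds our wedges in the level-one Fock space of $\widehat{\fsl}_N$. A wedge corresponds to the partition with parts $q_j-j+1$. The $\xi_u$ correspond to the $N$-restricted partitions with at most $n$ parts, where \emph{restricted} means that consecutive parts differ by less than $N$.

The vacuum generates an irreducible module, which has a global (or canonical) basis. Unless we say otherwise, we set the quantum parameter to $1$. We use the following published facts.

\begin{enumerate}
\item[(G1)] The global basis vectors $G(\nu)$ are indexed by the $N$-restricted partitions, and $G(\nu)-\nu$ is a combination of partitions that strictly dominate $\nu$. The crystal operators are given by the signature rule. See \cite{LLT} and \cite[Chapter 6]{Mathas}.
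\item[(G2)] If $\tilde e_j\nu\ne0$, then $G(\nu)$ lies in the image of $F_j$ \cite{Kas91}.
\item[(G3)] Let $v$ be an $N$-core, that is, an extremal weight vector. The map $X\mapsto Xv$ sends each element of the canonical basis of $U^+$ to a global basis vector or to $0$, and it is injective on the elements not sent to $0$. See \cite[Lemma 8.2.1 and Proposition 8.2.2]{Kas94}, or \cite{FH}. The canonical basis of $U^+$ is stable under rotation of the Dynkin diagram.
\item[(G4)] The matrix entries of the quantum $E_j$ in the global basis are Laurent polynomials with nonnegative coefficients \cite[Theorem 22.1.7]{Lusztig}.
\end{enumerate}

We call a subspace \textbf{based} if it is spanned by global basis vectors. The vectors $\Theta(z_0^n)$ and $\Theta(z_{N-1}^n)$ are nonzero multiples of cores. So by (G3), $R_n^V=U^+z_0^n$ is based. By (G1) and Lemma \ref{lem:triangular}, its global basis consists of one vector $G(u)$ with leading word $u$ for each $u\in[N]^n$. We call an $S_n$-stable ideal $A$ based if $A^V$ is based.

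For the nodes $0,\ldots,N-2$, the signature rule looks at the letters $i$ and $i+1$ of $u$, and cancels each $i+1$ against an unmatched $i$ to its left. (The rule ignores two symbols with adjacent subscripts, but these form such a cancelling pair.) This is the usual $\gl_N$-crystal on words. To describe its components, list the positions $1,\ldots,n$ of $u$ by decreasing letter, breaking ties in increasing order, and let $Q(u)$ be the insertion tableau of this list. The components are the fibers of $Q$. The fiber over $S$ has highest weight word $u(S)$ and character $s_{\sh(S)}$.

The following lemma is a standard property of based modules; compare \cite[\S27.1]{Lusztig}.

\begin{lemma}\label{lem:generate}
Let $\fB\subseteq R_n^V$ be based and stable under $E_0,\ldots,E_{N-2}$. Then the $\gl_N$-module generated by $\fB$ is based. Its leading words form a union of fibers $Q^{-1}(S)$, and $G(u(S))\in\fB$ for each of these $S$.
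\end{lemma}

\begin{proof}
By (G4), the span of the same basis vectors is stable under the quantum raising operators. Choose $G(u)\in\fB$ of maximal weight. It is killed by these operators, so it generates an irreducible $U_q(\fsl_N)$-module. The global basis vectors of that module are bar-invariant and integral, and they reduce to the crystal component of $u$. By the uniqueness of global bases, they are the $G(v)$ with $Q(v)=Q(u)$. The quotient by their span inherits a global basis, so we may repeat the argument there. Finally, set the parameter to $1$.
\end{proof}

\subsection{Conditions for independence}

\begin{definition}
A submodule $A\subseteq R_n$ is \textbf{closed} if $L(A)=Q^{-1}(\cT(A))$ for some set $\cT(A)$ of standard tableaux.
\end{definition}

Based ideals are closed, by Lemma \ref{lem:generate}. Comparing characters shows that a closed module $A$ is isomorphic to $\bigoplus_{S\in\cT(A)}V_{\sh(S)}$.

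\begin{prop}\label{prop:criterion}
Let $A\subseteq A'$ be closed. For each $S\in\cT(A')\setminus\cT(A)$, suppose that $f_S\in (A')^V$ is a weight vector with leading word $u(S)$. Then the $f_S$ form a basis of $\overline{A'/A}$.
\end{prop}

\begin{proof}
In $\overline{R_n/A}$, the monomial $z_u$ is a combination of later descent monomials whenever $u\in L(A)$. By (G2), the same is true whenever $u$ is not of the form $u(S)$. So the $z_{u(S)}$ with $S\notin\cT(A)$ span this space. They form a basis, because their number is the number of irreducible summands of $R_n/A$. The $f_S$ are triangular with respect to this basis, hence independent, and their number is $\dim\overline{A'/A}$.
\end{proof}

\begin{prop}\label{prop:dual}
If $A$ is closed, then so is $A^\perp$, and $\cT(A^\perp)=\{S:S^t\notin\cT(A)\}$.
\end{prop}

\begin{proof}
Call the set on the right $\cT^\perp$. Since $A^\perp\cong(R_n/A)^*\otimes\sgn$, the dimension of $(A^\perp)^V$ is $|Q^{-1}(\cT^\perp)|$. So it suffices to show that $Q(u)\in\cT^\perp$ for all $u\in L(A^\perp)$.

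First let $u$ be a permutation of $[n]$. For a permutation $v$, define $\bar v$ by $\bar v_j=n+1-v_j$. The map $v\mapsto\bar v$ reverses our order on permutations, and $Q(\bar v)=Q(v)^t$. Also $d_j(\bar v)=j-1-d_j(v)$. So by \eqref{eq:coef}, the coefficient of $\xi_{\bar v}$ in $\Theta(f)$ is $\pm\langle f,w_0z_v\rangle$, where $w_0$ reverses the variables $x_1,\ldots,x_n$.

Suppose $g\in A^\perp$ has leading word $u$, and $f\in A$ has leading word $\bar u$. Each $z_v$ in $g$ has $\bar v$ equal to or earlier than $\bar u$. Thus only $v=u$ contributes to $\langle f,w_0g\rangle$, and this pairing is nonzero. That is impossible, since $w_0g\in A^\perp$. Hence $\bar u\notin L(A)$, which means $Q(u)\in\cT^\perp$.

Now let $u$ have arbitrary weight $\gamma$. Divide $[n]$ into consecutive blocks of sizes $\gamma_1,\gamma_2,\ldots$. Polarization replaces the occurrences of each letter $i$ by the letters of the $i$-th block, summing over all ways of doing so. It commutes with $\Theta$ and maps the weight $\gamma$ part of $(A^\perp)^V$ into $A^\perp$. Distinct wedges of weight $\gamma$ have disjoint sets of refinements. The first refinement of a wedge uses the letters of each block in decreasing order from left to right, and passing to the first refinement preserves the order on wedges. The first refinement of $\xi_u$ is $\xi_{\std(u)}$, where $\std(u)$ is obtained from $u$ by the same rule. So $\std(u)\in L(A^\perp)$. Since $Q(\std(u))=Q(u)$, the previous case applies.
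\end{proof}

\subsection{Catabolism of ideals}

\begin{definition}
Let $1\le m\le n$, and let $A$ be an $S_{n-m}$-stable ideal of $R_{n-m}$. Define $\Phi_m(A)\subseteq R_n$ to be the span of the elements $x_U\,f(\xx_U)$, where $U\subseteq[n]$, $f$ is a polynomial in $\xx_U$, and either
\begin{enumerate}
\item $|U|>n-m$, or
\item $|U|\le n-m$, and $f$ lies in $A$ once $U$ is relabeled as a subset of $[n-m]$.
\end{enumerate}
\end{definition}

Multiplying by $x_i$ either multiplies $f$ by $x_i$ or adds $i$ to $U$. So $\Phi_m(A)$ is an $S_n$-stable ideal. The next proposition is the main step of the paper.

\begin{prop}\label{prop:key}
If $A$ is based, then $\Phi_m(A)$ is based, and
$$\cT(\Phi_m(A))=\{S:\cat_m(S)\text{ is undefined or lies in }\cT(A)\}.$$
\end{prop}

\begin{proof}
\textit{Step 1: the ideal is based.} Let $\rho$ be the ring map $z_p\mapsto z_{p+N-1}$. It changes a letter $i<N$ to $i+1$ and raises its level by one, and it changes the letter $N$ to $1$ at the same level. It commutes with the $P_r$. It also satisfies $\rho X=X^\rho\rho$ for $X\in U^+$, where $X\mapsto X^\rho$ is the rotation $E_j\mapsto E_{j-1}$. Put
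$$\mathfrak a=\{X\in U^+:Xz_0^{n-m}\in A^V\},\qquad \fB=\mathfrak a^\rho z_{N-1}^n\subseteq R_n^V.$$
By (G3), the left ideal $\mathfrak a$ is spanned by canonical basis elements, and hence so is $\mathfrak a^\rho$. By (G3) again, $\fB$ is based. It is also $U^+$-stable.

We now compute $\fB$. The root vectors that send $z_0$ to a variable $z_p$ with $p\not\equiv0\pmod N$ commute with each other. So each polynomial $g$ in these variables defines an element $X_g\in U^+$. If $g$ is homogeneous of degree $d$, then $X_gz_0^r$ is a nonzero multiple of $z_0^{r-d}g$ for $d\le r$, and is $0$ for $d>r$. These root vectors have a complementary subalgebra $\mathfrak p$, consisting of the elements that preserve the span of $z_0,z_N,z_{2N},\ldots$. It acts on $z_0^r$ through power sums, so it kills $z_0^r$ in $R_r^V$. By the PBW theorem, $U^+$ is the sum of $U^+\mathfrak p$ and the space of all $X_g$. It follows that $\fB$ is spanned by the elements
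\begin{equation}\label{eq:B}
z_{N-1}^{n-d}\,\rho(g),\qquad\text{where } n-m<d\le n,\ \text{ or }\ d\le n-m\text{ and }z_0^{n-m-d}g\in A^V.
\end{equation}
These are exactly the generators $x_Uf(\xx_U)$ of $\Phi_m(A)$ with $|U|=d$, where the indices outside $U$ get the letter $1$ and those in $U$ get other letters. As $N>n$, the letters on $U$ can be taken distinct. So $\fB$ generates $\Phi_m(A)^V$ as a $\gl_N$-module. By Lemma \ref{lem:generate}, $\Phi_m(A)$ is based, and
\begin{equation}\label{eq:hw}
G(u(S))\in\fB\quad\text{for every }S\in\cT(\Phi_m(A)).
\end{equation}

\textit{Step 2: monomials with few zero exponents.} Let $Z\subseteq\Phi_m(A)$ be the span of the monomials with fewer than $m$ zero exponents. A descent monomial with fewer than $m$ factors of level $0$ lies in $Z^V$. We claim that the other descent monomials are independent modulo $Z^V$.

If $z_v$ has at least $m$ factors of level $0$, then the levels in $\xi_v$ are $0,1,\ldots,m-1$, followed by levels that are at least $m-1$. In any term of $\Theta(z_{p_1}\cdots z_{p_n})$, the $r$-th symbol has level at most $r-1$, with equality only if it comes from a factor of level $0$. To obtain $\pm\xi_v$, equality must hold for $r=1,\ldots,m$. So the coefficient of $\xi_v$ vanishes on $Z^V$, and the claim follows from Lemma \ref{lem:triangular}.

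\textit{Step 3: leading words.} For a monomial $f$ not involving $z_0$, define
$$\psi\Big(\frac{z_0^c}{c!}\,f\Big)=\frac{z_{N-1}^{c+m}}{(c+m)!}\,\rho(f).$$
On this monomial $\psi$ commutes with $P_r$ if $c>0$. If $c=0$, the discrepancy is a multiple of $z_{N-1}^{m-1}z_{rN+N-1}\rho(f)$, which lies in $Z^V$. So $\psi$ induces a map $R_{n-m}^V\to R_n^V/Z^V$. By \eqref{eq:B}, the image of $\fB$ in this quotient is $\psi(A^V)$.

For a word $v$ of length $n-m$, let $v^+$ consist of $m$ ones followed by $v_1+1,v_2+1,\ldots$, with letters taken modulo $N$. Then $\psi(z_v)$ is a nonzero multiple of $z_{v^+}$, and $v\mapsto v^+$ preserves the order on words.

If $\cat_m(S)$ is undefined, then $z_{u(S)}\in Z^V$, so $S\in\cT(\Phi_m(A))$. Otherwise $u(S)=v^+$ for a word $v$. The remaining entries of the bottom row of $S$ have the letter $N$ in $v$, so $Q(v)=\cat_m(S)$. If $f\in A^V$ has leading word $v$, then $\psi(f)$ lifts to an element of $\fB+Z^V$ with leading word $v^+$. Hence $S\in\cT(\Phi_m(A))$. Conversely, suppose $S\in\cT(\Phi_m(A))$. By \eqref{eq:hw}, $G(v^+)\equiv\psi(f)$ modulo $Z^V$ for some $f\in A^V$. By Step 2, the leading word of $f$ is $v$, so $\cat_m(S)\in\cT(A)$.
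\end{proof}

\section{Higher Specht bases in the extreme degrees}\label{sec:extreme}

\subsection{The Garsia--Procesi modules}

\begin{lemma}\label{lem:GP}
We have $J_\mu=\Phi_m(J_{\mu^-})$, where $m=\mu_1$.
\end{lemma}

\begin{proof}
We first show that each generator $x_Uf(\xx_U)$ of $\Phi_m(J_{\mu^-})$ vanishes in each summand of \eqref{eq:columns}. If some $C_j$ is contained in $U$, then $x_U$ already vanishes. This always happens when $|U|>n-m$. Otherwise, remove from each $C_j$ an index outside $U$ to obtain $C_j^-$, and put $U_j=U\cap C_j$. Then $f$ vanishes in $\bigotimes_jR(C_j^-)$.

The kernel of $\CC[\xx_{U_j}]\to R(C_j^-)$ is generated by the $h_r(\xx_{U_j})$ with $r\ge|C_j|-|U_j|$. So $f$ lies in the ideal generated by these elements for all $j$. For such $r$, in $R(C_j)$ we have
$$x_{U_j}h_r(\xx_{U_j})=\pm x_{U_j}e_r(\xx_{C_j\setminus U_j})=0.$$
Hence $x_Uf$ vanishes.

For the reverse inclusion, take a generator $h_r(\xx_U)$ from \eqref{eq:tanisaki}. It is zero in $R_n$ if $|U|>m$, so assume $|U|\le m$. Grouping monomials by their support gives
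$$h_r(\xx_U)=\sum_{\emptyset\ne Y\subseteq U}x_Y\,h_{r-|Y|}(\xx_Y).$$
We have $r>\sum_{j\le|U|}(\mu'_j-1)\ge\sum_{j\le|Y|}(\mu^-)'_j$. So $h_{r-|Y|}(\xx_Y)\in J_{\mu^-}$ whenever $|Y|\le n-m$, and every term lies in $\Phi_m(J_{\mu^-})$.
\end{proof}

We start from the zero ideal of $R_0=\CC$ and apply Lemma \ref{lem:GP} and Proposition \ref{prop:key} repeatedly. This shows that $J_\mu$ is based. By Proposition \ref{prop:dual}, $W_\mu=J_\mu^\perp$ is closed, and
\begin{equation}\label{eq:TJ}
\cT(J_\mu)=\{S:S\text{ is not $\mu$-catabolizable}\},\qquad \cT(W_\mu)=\{S:S^t\text{ is $\mu$-catabolizable}\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:all}(1)]
Apply Proposition \ref{prop:criterion} to $J_\mu\subseteq R_n$ with $f_S=z_{u(S)}=[\xx^S]$, and then apply Lemma \ref{lem:specht}.
\end{proof}

\subsection{The top degree}

\begin{definition}\label{def:monomial}
Suppose $S^t$ is $\mu$-catabolizable. Fix any $\mu$-splitting $(C_1,C_2,\ldots)$ of $S$, for instance the lexicographically first one; it exists by Lemma \ref{lem:split}. If the entry of $S$ in a box $B$ lies in $C_j$, let $c(B)$ be its \emph{cocharge} label in the subword on $C_j$, and let $c'(B)=j-1$. For $T\in\Tab(\sh(S))$, the \textbf{$\mu$-monomial} is
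$$\mathbf{xy}_T^S=\prod_B x_{T(B)}^{c(B)}\,y_{T(B)}^{c'(B)}.$$
\end{definition}

\begin{lemma}\label{lem:lead}
With $\iota$ as in \eqref{eq:iota}, the vector $[\iota(\mathbf{xy}^S)]\in W_\mu^V$ has leading word $u(S)$.
\end{lemma}

\begin{proof}
Let $u^{(j)}$ be the subword of $u(S)$ in the positions $C_j$. The vector in question is the product of the descent monomials $z_{u^{(j)}}$, with the levels in the $j$-th one raised by $\mu'_1+\cdots+\mu'_{j-1}$. In a nonzero term of $\Theta$, the factors of the last monomial must fill the last slots of the wedge, and so on down. So the image under $\Theta$ is
$$\Theta(z_{u^{(1)}})\wedge\Theta(z_{u^{(2)}})\wedge\cdots .$$

In $\xi_{u(S)}$, the symbol that belongs to an entry of $S$ has the row of that entry as its letter, and its charge label as its level. The same holds in $\xi_{u^{(j)}}$, with charge labels computed in the subword. By the definition of a splitting, the wedge product of the $\xi_{u^{(j)}}$ is therefore $\pm\xi_{u(S)}$. Our order compares multisets of subscripts by the multiplicity of the smallest subscript at which they differ, so it is compatible with unions. By Lemma \ref{lem:triangular}, $\xi_{u(S)}$ is the first wedge.
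\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(2)]
By \eqref{eq:TJ} and Lemma \ref{lem:lead}, Proposition \ref{prop:criterion} applies to $0\subseteq W_\mu$. Now use Lemma \ref{lem:specht} and the isomorphism $\iota$.
\end{proof}

\section{A higher Specht basis for the two-column Garsia--Haiman modules}\label{sec:two}

In this section $\mu$ has columns of heights $a\ge b$, and $k+l=b$. We write $J_k$ and $W_k$ for the ideals attached to the partition $(2^k,1^{n-2k})$. Thus $W_k$ is generated by the monomials $x_K^{n-k}$ with $|K|=k$.

\begin{definition}\label{def:type}
Let $\cS_{k,l}$ be the set of standard tableaux $S$ of size $n$ for which
$$\cat_2^{\,l}\big(\cat_2^{\,k}(S^t)^t\big)$$
is defined. For such $S$, the tableau $S^t$ is $(2^k,1^{n-2k})$-catabolizable, and we let $\mathbf{xy}_T^S$ be the $(2^k,1^{n-2k})$-monomial of Definition \ref{def:monomial}.
\end{definition}

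In other words, we can remove $k$ vertical dominoes from $S$ and then $l$ horizontal ones, in the domino recursion of \cite{Zabrocki,LM}. To form the monomial, we split the reading word into subwords of lengths $n-k$ and $k$, label each by cocharge, and put a $y$ on the second.

\begin{example}
Let $\mu=(2,2,2)$, $k=2$, $l=1$, and
$$S=T=\young(56,24,13)\,.$$
Two catabolisms of $S^t$ leave a vertical domino, so $S\in\cS_{2,1}$. The reading word with its charge labels is $5_16_22_04_11_03_1$. It splits into $5624$ and $13$, with cocharge labels $1100$ and $00$. So $\mathbf{xy}_T^S=x_5x_6y_1y_3$. The three choices of $\pi$ multiply this monomial by $1$, $x_1+x_3$, and $x_1x_3$. Applying $\varepsilon_T$ gives the three copies of $V_{(2,2,2)}$ that have degree $2$ in $\yy$.
\end{example}

\subsection{Leading terms in the coinvariant ring}

Let $A_{k,l}\subseteq R_n$ be the ideal generated by $J_k$ and the monomials $x_L^{a}$ with $|L|=l$, where $a=n-k-l$.

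\begin{lemma}\label{lem:recursion}
The ideal $A_{0,l}=W_l$ is based. For $k\ge1$ we have $A_{k,l}=\Phi_2(A_{k-1,l})$, where $A_{k-1,l}$ is taken in $R_{n-2}$.
\end{lemma}

\begin{proof}
Give the letter $N-1$ to the indices in $L$, and the letter $N$ to all the others. Then $x_L^{n-l}$ defines a vector $v$ that generates $W_l^V$ over $\gl_N[x]$. Up to a nonzero scalar,
$$\Theta(v)=(\xi_{N-1}\wedge\xi_{2N-1}\wedge\cdots\wedge\xi_{(n-l)N-1})\wedge(\xi_{N-2}\wedge\xi_{2N-2}\wedge\cdots\wedge\xi_{lN-2}).$$
This is a core, and it is killed by $F_0,\ldots,F_{N-2}$ because $l\le n-l$. So $W_l^V=U^+v$ is based, by (G3).

Now let $k\ge1$. Passing from $(n,k)$ to $(n-2,k-1)$ replaces $a$ by $a-1$. If $l=0$, both sides are $R_n$, so assume $l\ge1$. We have $J_k=\Phi_2(J_{k-1})$ by Lemma \ref{lem:GP}, and $x_L^a=x_L\cdot x_L^{a-1}$. Thus $A_{k,l}\subseteq\Phi_2(A_{k-1,l})$. The generators of $\Phi_2(A_{k-1,l})$ with $|U|>n-2$ lie in $J_k$, so it remains to treat those with $|U|\le n-2$.

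Let $U\subseteq[n-2]$, and suppose $f(\xx_U)\in A_{k-1,l}$. Call an exponent \emph{large} if it is at least $a-1$. Then $f$ is congruent modulo $J_{k-1}$ to a polynomial $g$ in which every monomial has at least $l$ large exponents. By averaging, we may assume that $g$ is symmetric in the variables indexed by $Y=[n-2]\setminus U$.

Expand the monomial symmetric functions of $\xx_Y$ in power sums, and replace each power sum in $\xx_Y$ by minus the same power sum in $\xx_U$. This does not change the class of $g$ in $R_{n-2}$. Each resulting monomial involves only $\xx_U$, and its exponents are obtained by adding together some of the exponents of an original monomial. If two large exponents are added, the monomial vanishes in $R_{n-2}$, because $2(a-1)\ge n-2$. So we may assume that $g\in\CC[\xx_U]$, still with at least $l$ large exponents in every monomial. Then $x_Ug$ lies in the ideal generated by the $x_L^a$, and $x_U(f-g)\in\Phi_2(J_{k-1})=J_k$.
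\end{proof}

\begin{prop}\label{prop:atom}
We have $A_{k,l}^\perp\subseteq W_k$, and the vectors $[\iota(\mathbf{xy}^S)]$ with $S\in\cS_{k,l}$ form a basis of $\overline{W_k/A_{k,l}^\perp}$. Here $\iota(y_Kf)=x_K^{n-k}f$.
\end{prop}

\begin{proof}
The inclusion holds because $J_k\subseteq A_{k,l}$. By Lemma \ref{lem:recursion} and Proposition \ref{prop:key}, the ideal $A_{k,l}$ is based. Moreover, using \eqref{eq:TJ} for $W_l$, a tableau $S$ lies in $\cT(A_{k,l})$ exactly when either $\cat_2^k(S)$ is undefined, or $\cat_2^l(\cat_2^k(S)^t)$ is defined. By Proposition \ref{prop:dual} and \eqref{eq:TJ}, $A_{k,l}^\perp$ is closed and
$$\cT(W_k)\setminus\cT(A_{k,l}^\perp)=\{S:\cat_2^k(S^t)\text{ is defined and }S^t\in\cT(A_{k,l})\}=\cS_{k,l}.$$
Now apply Lemma \ref{lem:lead} and Proposition \ref{prop:criterion}.
\end{proof}

\subsection{Independence in \texorpdfstring{$\DR_\mu$}{the Garsia--Haiman module}}

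Let $D$ be the part of $\DR_\mu$ of degree $k$ in $\yy$. Since $y_i^2=0$ in $\DR_\mu$, it is spanned by the elements $y_Kf(\xx)$ with $|K|=k$.

Let $H$ be the ring of symmetric polynomials in $k$ variables modulo the $h_r$ with $r>l$, and let $H_+$ be its maximal ideal. This is the cohomology ring of the Grassmannian $\mathrm{Gr}(k,b)$. The $e_\pi$ of Theorem \ref{thm:main} form a basis of $H$, and $e_k^{\,l}$ spans its socle. The following lemma is a variant of \cite[Theorem B]{KM}, and we give a direct proof.

\begin{lemma}\label{lem:free}
The rule $s\cdot y_Kf=s(\xx_K)\,y_Kf$ makes $D$ a free $H$-module, and this action commutes with $S_n$.
\end{lemma}

\begin{proof}
Let $\Lambda=\CC[\beta_1,\ldots,\beta_a]^{S_b\times S_{a-b}}$, and define
$$\mathcal O=\Lambda[x,y]\Big/\Big(\prod_{j\le a}(x-\beta_j),\ \ y\prod_{j\le b}(x-\beta_j),\ \ y^2\Big).$$
This is a free graded $\Lambda$-module, with basis the monomials of the boxes of $\mu$. Define a form on $\mathcal O^{\otimes n}$ by sending $(f,g)$ to the image of $fg$ in $\bigwedge^n\mathcal O\cong\Lambda$. At $\beta=0$ this is $\langle f,g\rangle_\mu$, which has rank $n!$ by \cite{Haiman}.

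Over the field $\CC(\beta)$, the algebra $\mathcal O$ is a product of $b$ double points and $a-b$ reduced points. So $\mathcal O^{\otimes n}$ is an orthogonal sum of pieces indexed by the maps $[n]\to[a]$. The form vanishes on a piece unless each double point receives two indices and each reduced point receives one. There are $n!/2^b$ such pieces. On each of them, the form is a tensor product of $b$ copies of a form on $\CC(\beta)[y_1,y_2]/(y_1^2,y_2^2)$ with radical spanned by $y_1+y_2$ and $y_1y_2$. So the generic rank is also $n!$.

Let $\mathcal D$ be the part of $\mathcal O^{\otimes n}$ of degree $k$ in $\yy$, modulo the radical. The Gram matrix is homogeneous and has the same rank at $\beta=0$ as generically. Hence $\mathcal D$ is a free $\Lambda$-module, and $\mathcal D/\Lambda_+\mathcal D=D$.

Consider the operator $y_Kf\mapsto s(\xx_K)y_Kf$ for a symmetric polynomial $s$. Over $\CC(\beta)$, the summands in which two indices of $K$ go to the same point lie in the radical. The other summands are graded by the set $I\subseteq[b]$ of double points that carry a $y$. The radical respects this grading, and $s$ acts on the part indexed by $I$ as the scalar $s(\beta_I)$. So the operator preserves the radical and acts on $\mathcal D$. The sets $I$ form one $S_b$-orbit. Hence these operators and $\Lambda$ together act through the polynomial ring
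$$\Lambda'=\CC[\beta_1,\ldots,\beta_a]^{S_k\times S_l\times S_{a-b}},$$
with $s$ acting as $s(\beta_1,\ldots,\beta_k)$.

The ring $\Lambda'$ is finite over $\Lambda$, and $\mathcal D$ is free over $\Lambda$. So $\mathcal D$ is a maximal Cohen--Macaulay $\Lambda'$-module, and it is free over $\Lambda'$ by the Auslander--Buchsbaum formula. Therefore $D$ is free over $\Lambda'/\Lambda_+\Lambda'=H$.
\end{proof}

\begin{lemma}\label{lem:fiber}
The map $\iota$ induces an isomorphism of $S_n$-modules $D/H_+D\cong W_k/A_{k,l}^\perp$.
\end{lemma}

\begin{proof}
For $|K|=k$, $|L|=l$, and $f,g\in\CC[\xx]$, we have
$$\langle y_Kf,\,y_Lg\rangle_\mu=\langle x_K^af,\,x_L^ag\rangle.$$
If $K$ and $L$ are disjoint, this is \eqref{eq:transfer}. If not, both sides vanish, because $2a\ge n$.

Let $\phi=\sum_Ky_Kf_K(\xx)$. Since $D$ is free over $H$, the class of $\phi$ lies in $H_+D$ exactly when the socle element $e_k^{\,l}$ kills it. This happens exactly when $\sum_Ky_Kx_K^lf_K$ is orthogonal to every $y_Lg$. As $a+l=n-k$, the displayed identity turns this into the condition that $\iota(\phi)=\sum_Kx_K^{n-k}f_K$ is orthogonal to every $x_L^ag$. Now $\iota(\phi)\in W_k$ is automatically orthogonal to $J_k$, so the condition says that $\iota(\phi)\in A_{k,l}^\perp$. Finally, every element of $W_k$ has the form $\iota(\phi)$.
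\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:atom} and Lemmas \ref{lem:fiber} and \ref{lem:specht}, the polynomials $\varepsilon_T(\mathbf{xy}_T^S)$ with $S\in\cS_{k,l}$ form a higher Specht basis of $D/H_+D$. For fixed $S$, they span a homomorphic image of the Specht module in $D$. So their span $M\subseteq D$ is a submodule that maps isomorphically onto $D/H_+D$. By Lemma \ref{lem:free},
$$D=\bigoplus_\pi e_\pi\cdot M,$$
and each $e_\pi$ is injective on $M$ and commutes with $S_n$. Since $e_\pi\cdot\varepsilon_T(\mathbf{xy}_T^S)=F_T^{S,\pi}$, these polynomials form a higher Specht basis of $D$. Summing over $k=0,\ldots,b$ gives the result for $\DR_\mu$. Exchanging $\xx$ and $\yy$ identifies $\DR_\mu$ with $\DR_{\mu'}$.
\end{proof}

\section{Future directions and observations}\label{sec:future}

For $S\in\cS_{k,l}$, the monomial $\mathbf{xy}_T^S$ has degree $\cc(S)-k(n-k)$ in $\xx$. So if $q$ and $t$ record the degrees in $\xx$ and $\yy$, Theorem \ref{thm:main} gives
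$$\mathrm{grFrob}_{q,t}(\DR_\mu)=\sum_{k=0}^b t^k\genfrac{[}{]}{0pt}{}{b}{k}_q\sum_{S\in\cS_{k,b-k}}q^{\cc(S)-k(n-k)}s_{\sh(S)}.$$
Expansions of this kind are known \cite{Zabrocki,LM,KM}. The theorem supplies an explicit irreducible submodule for each term.

\begin{example}
For $\mu=(2,2)$, the table lists the polynomials $e_\pi(\xx_K)\,\mathbf{xy}_T^S$ for $T=S$ and one choice of splitting. Tableaux are written by rows, from the bottom.
\begin{center}
\begin{tabular}{cc|cc|cc}
$S\in\cS_{0,2}$ & & $S\in\cS_{1,1}$ & & $S\in\cS_{2,0}$ & \\ \hline
$1234$ & $1$ & $134/2$ & $y_1,\ \ x_1y_1$ & $13/24$ & $y_1y_3$\\
$123/4$ & $x_4$ & $13/2/4$ & $x_4y_1,\ \ x_1x_4y_1$ & $14/2/3$ & $x_2y_1y_2$\\
$12/34$ & $x_3x_4$ & & & $1/2/3/4$ & $x_2x_4y_1y_2$
\end{tabular}
\end{center}
The three columns account for $6$, $12$, and $6$ dimensions.
\end{example}

Theorem \ref{thm:main} and \cite{Gillespie} together solve Problem \ref{prob:main} for hooks, two-row shapes, and two-column shapes. For the other shapes, Theorem \ref{thm:all} covers only the bidegrees in which the degree in $\xx$ or in $\yy$ is lowest or highest. A full solution would give a combinatorial rule for all $q,t$-Kostka polynomials.

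Section \ref{sec:general} makes no assumption on $\mu$. The restriction to two columns enters in Section \ref{sec:two}, where the parts of fixed degree in $\yy$ are free over the cohomology of a Grassmannian, and their fibers are subquotients of $R_n$. A natural next case is $\mu_2\le2$, which contains both the hooks and the two-column shapes. It would also be interesting to know whether the factors $e_\pi(\xx_K)$ can be replaced by monomials.

\end{document}
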